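\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Optimal additive Sidon sets and bases\\ with distinct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the largest subset of $\{1,\dots,N\}$ that is both an additive and a multiplicative Sidon set has $(1+o(1))\sqrt N$ elements. This closes the gap of a factor $2$ left by Ruzsa. In fact, some affine image of each Singer set becomes a multiplicative Sidon set when only $N^{o(1)}$ elements are deleted. For every $h\ge2$, requiring distinct $h$-fold products does not change the asymptotic size of the largest additive $B_h$ set. We also construct multiplicative Sidon sets whose sums cover $(N,2N]$ with bounded multiplicity, and a multiplicatively independent asymptotic basis of order $2$ that differs from the primes in $O(\log^2x)$ elements up to $x$.
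\end{abstract}

\section{Introduction}

Let $h\ge2$. A set of positive integers is an additive $B_h$ set if different multisets of $h$ of its elements have different sums. It is a multiplicative $B_h$ set if they have different products. For $h=2$ these are the additive and the multiplicative Sidon sets. A set is multiplicatively independent if any two different finite multisets of its elements have different products. Let $r_A(n)$ be the number of ordered pairs $(a,a')\in A^2$ with $a+a'=n$. If $r_A(n)\ge1$ for all large $n$, then $A$ is an asymptotic basis of order $2$.

Kiss and S\'andor \cite{KS} examined which additive and multiplicative properties of this kind can hold together. They settled the last case by finding a multiplicative Sidon set that is an asymptotic basis of order $2$. We study the quantitative question: how much is lost in an additive extremal problem if the products must be distinct?

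Let $F_h(N)$ be the largest size of an additive $B_h$ set in $\{1,\dots,N\}$, and let $G_h(N)$ be the largest size of one that is also a multiplicative $B_h$ set. By the results of Singer \cite{Si} and of Erd\H{o}s and Tur\'an \cite{ET}, $F_2(N)\sim\sqrt N$. Ruzsa \cite{Ru06} (see also \cite{KS}) obtained
\[
G_2(N)\ge(1/2+o(1))\sqrt N.
\]
Our main result is the asymptotic formula for $G_2(N)$.

\begin{theorem}\label{main}
If $q$ is a prime power and $m=q^2+q+1$, then
\[
G_2(m)\ge q+1-O(\tau(m)^4\log m),
\]
where $\tau$ is the divisor function. Consequently
\[
G_2(N)=\sqrt N+O(N^{21/80}),
\]
and $G_2(N)\ge\sqrt N-O(\log N)$ for infinitely many $N$.
\end{theorem}

The exponent $21/80$ comes only from the gaps between primes, exactly as in the classical estimate for $F_2(N)$.

For $h\ge3$ no asymptotic formula for $F_h(N)$ is known, but the two functions can still be compared. Let $I_h(N)$ be the largest size of a multiplicatively independent additive $B_h$ set in $\{1,\dots,N\}$, and let $\rho$ be Dickman's function.

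\begin{theorem}\label{allh}
For every fixed $h\ge2$,
\[
G_h(N)=(1+o(1))F_h(N)\qquad\text{and}\qquad I_h(N)\ge(1-\rho(h)+o(1))F_h(N).
\]
In particular, $I_2(N)\ge(\log2+o(1))\sqrt N$.
\end{theorem}

Thus the constant $1/2$ is exceeded even when products of all lengths must be distinct. Sets of primes cannot do this: by a theorem of Bailleul and Riblet \cite{BR}, an additive Sidon set of primes up to $N$ has $O(\sqrt{N/\log\log N})$ elements.

We turn to bases. The Erd\H{o}s--Tur\'an conjecture \cite{ET} says that $r_A$ is unbounded for every asymptotic basis $A$ of order $2$. Ruzsa \cite{Ru90} discovered that bounded multiplicity is possible if only one scale has to be covered. This remains possible with distinct products.

\begin{theorem}\label{bounded}
There is an absolute constant $C$ with the following property. For every large $N$, some multiplicative Sidon set $A\subseteq\{1,\dots,2N\}$ satisfies $r_A(n)\ge1$ for $N<n\le2N$ and $r_A(n)\le C$ for all $n$.
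\end{theorem}

The basis in \cite{KS} has $O(x^{4/7})$ elements up to $x$. A multiplicative Sidon set can have at most $\pi(x)+O(x^{3/4})$ such elements \cite{E38}, and the model example is the set $\mathcal P$ of primes, together with Goldbach's conjecture. Our last theorem gives a basis of the largest possible density. It also shows that the statement of Goldbach's conjecture for large even numbers holds for a pairwise coprime set very close to $\mathcal P$.

\begin{theorem}\label{dense}
There is a multiplicatively independent asymptotic basis $A$ of order $2$ such that the symmetric difference of $A$ and $\mathcal P$ has $O(\log^2x)$ elements up to $x$. The odd elements of $A$ are pairwise coprime, and every large even integer is the sum of two of them.
\end{theorem}

The bound $O(\log^2x)$ cannot be replaced by $o(\log x)$. Indeed, every odd integer needs an even summand, and each even element of $A$ accounts for only $O(x/\log x)$ sums up to $x$. Theorems \ref{bounded} and \ref{dense} leave the conjectures of Erd\H{o}s--Tur\'an and Goldbach open.

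All four proofs are probabilistic. Pach and Zakharov \cite{PZ} used a random affine image of a parabola in $\mathbb F_p^2$ to find sets that are Sidon in both senses inside an arbitrary set of reals. That approach loses a constant factor. To avoid the loss we stay in a cyclic group, where an affine map has only two parameters. The new step is an estimate for the solutions of the four-variable equation $n_1n_4=n_2n_3$ that needs only these two parameters. The proof of Theorem \ref{dense} builds on Erd\H{o}s's additive complement of the primes \cite{E54}. In several places we use the familiar device of giving an element a prime factor of its own; see, for example, \cite[Lemma 3.1]{DMT}.

We write $A(x)=|A\cap[1,x]|$ and $\Z_m=\Z/m\Z$. Euler's function is $\varphi$. Both $f\ll g$ and $f=O(g)$ mean that $|f|\le cg$ for a constant $c$, which is absolute except for a possible dependence on $h$. For $D\subseteq\Z_m$, let $\sigma_D(v)$ and $\delta_D(v)$ count the pairs $(d,d')\in D^2$ with $d+d'=v$ and with $d-d'=v$, respectively. The additive energy of $D$ is
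\[
E(D)=\sum_v\sigma_D(v)^2=\sum_v\delta_D(v)^2.
\]
We call $D$ a Sidon set in $\Z_m$ if $\delta_D(v)\le1$ for all $v\ne0$.

\section{Probabilistic and arithmetic tools}

Besides Markov's inequality and the Borel--Cantelli lemma, we need one form of Chernoff's inequality.

\begin{lemma}\label{chernoff}
If $X$ is a sum of independent indicator variables and $s\ge e^2\E(X)$, then $\PP(X\ge s)\le e^{-s}$.
\end{lemma}

The next lemma collects the additive results that we use.

\begin{lemma}\label{additive}
\begin{itemize}
\item[(i)] \textnormal{(Singer \cite{Si})} If $q$ is a prime power, then $\Z_{q^2+q+1}$ contains a Sidon set with $q+1$ elements.
\item[(ii)] \textnormal{(Lindstr\"om \cite{Li})} $F_2(N)\le N^{1/2}+N^{1/4}+1$.
\item[(iii)] \textnormal{(Bose--Chowla \cite{BC})} $N^{1/h}\ll F_h(N)\ll N^{1/h}$.
\item[(iv)] \textnormal{(Chen \cite{Ch})} For every $m$ there is $D\subseteq\Z_m$ with $1\le\sigma_D(v)\le288$ for all $v\in\Z_m$.
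\end{itemize}
\end{lemma}

We use the bound $\tau(n)=n^{o(1)}$ freely, as well as the following facts about primes and divisors.

\begin{lemma}\label{arith}
\begin{itemize}
\item[(i)] \textnormal{(Baker--Harman--Pintz \cite{BHP})} For large $x$ there is a prime in $[x-x^{21/40},x]$.
\item[(ii)] \textnormal{(Richert; see \cite[Theorem 9.8]{HR})} For infinitely many primes $q$, the number $q^2+q+1$ has at most five prime factors, counted with multiplicity.
\item[(iii)] \textnormal{(Ford \cite[Theorem 1]{Fo})} Let $0<\kappa\le1$ and $y_0(\kappa)\le y\le\sqrt x$. Then $O(\kappa^{1/12}x)$ positive integers up to $x$ have a divisor in $(y,y^{1+\kappa}]$.
\item[(iv)] \textnormal{(Dickman; see \cite[Chapter III.5]{Te})} Fix $u>1$. Uniformly for $0\le x\le2N$, the number of positive integers up to $x$ with no prime factor above $N^{1/u}$ is $\rho(u)x+o(N)$. The function $\rho$ is continuous, and $\rho(u)=1-\log u$ for $1\le u\le2$.
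\end{itemize}
\end{lemma}

The last two lemmas are needed only for Theorem \ref{dense}. The first is a special case of the theorem of Perelli, Pintz and Salerno \cite{PPS}. We have dropped the proper prime powers, whose total contribution is $x^{5/6+o(1)}$.

\begin{lemma}\label{bv}
Let $H=x^{9/10}$. Uniformly for $x/2<y\le x$,
\[
\sum_{k\le x^{1/3}}\ \max_{\gcd(a,k)=1}\Bigg|\sum_{\substack{y<p\le y+H,\ p\in\mathcal P\\ p\equiv a\ (\mathrm{mod}\ k)}}\log p-\frac H{\varphi(k)}\Bigg|\ll\frac H{\log^2x}.
\]
\end{lemma}

The second is a special case of the lower bound in the linear sieve \cite{Iw}.

\begin{lemma}\label{sieve}
Let $(w_c)$ be a finite sequence of nonnegative weights, let $X>0$, and let $z$ be large. If $Q$ is a product of distinct odd primes below $z$, then
\[
\sum_{\gcd(c,Q)=1}w_c\ge\frac{c_0X}{\log z}-\sum_{\substack{k\mid Q\\ k<z^3}}\bigg|\sum_{k\mid c}w_c-\frac X{\varphi(k)}\bigg|,
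\]
where $c_0>0$ is absolute.
\end{lemma}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

Call a quadruple $(n_1,n_2,n_3,n_4)$ of positive integers \emph{bad} if
\[
n_1n_4=n_2n_3\qquad\text{and}\qquad n_1\notin\{n_2,n_3\}.
\]
Then also $n_4\notin\{n_2,n_3\}$. We allow $n_1=n_4$ or $n_2=n_3$. Let $T(A)$ be the number of bad quadruples in $A^4$. Thus $A$ is a multiplicative Sidon set if and only if $T(A)=0$.

The theorem follows from part (a) of the next lemma. Part (b) will be used for Theorem \ref{bounded}.

\begin{lemma}\label{key}
Let $m\ge3$ and $D\subseteq\Z_m$. Choose a unit $u$ of $\Z_m$ and an element $b$ of $\Z_m$ independently and uniformly, and put
\[
A=\{1\le n\le M:\ n\bmod m\in uD+b\}.
\]
\begin{itemize}
\item[(a)] If $D$ is a Sidon set and $M=m$, then $\E(T(A))\ll\tau(m)^4\log m$.
\item[(b)] If $m$ is prime and $M=2m$, then $\E(T(A))\ll E(D)(\log m)/m$.
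\end{itemize}
\end{lemma}

We do not estimate the probability that a given bad quadruple lies in $A$. We count from the side of $D$ instead. In a bad quadruple,
\[
\frac{n_1}{n_2}=\frac{n_1-n_3}{n_2-n_4},
\]
and the right side is invariant under affine maps. So the four corresponding elements of $D$ impose a congruence on the fraction $n_1/n_2$. The following lemma shows that few fractions of small height satisfy such a congruence.

\begin{lemma}\label{lattice}
Let $\beta\in\Z_m^2$ have additive order $k$, and let $Y\ge1$. There are at most $1+4Y^2/k$ pairs of coprime integers $1\le y,z\le Y$ such that $\beta$ is a multiple of $(y,z)$ in $\Z_m^2$.
\end{lemma}

We now deduce Theorem \ref{main}. Let $m=q^2+q+1$, and apply Lemma \ref{key}(a) to the set $D$ of Lemma \ref{additive}(i). Each $uD+b$ is a Sidon set in $\Z_m$, so $A$ is always an additive Sidon set with $q+1$ elements. For some $u$ and $b$ we have $T(A)\ll\tau(m)^4\log m$. Deleting one element of each bad quadruple proves the first assertion.

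For large $N$, Lemma \ref{arith}(i) gives a prime $q\le\sqrt N-1$ with $q\ge\sqrt N-O(N^{21/80})$. Then $m\le N$, and
\[
G_2(N)\ge q-N^{o(1)}\ge\sqrt N-O(N^{21/80}).
\]
The upper bound follows from Lemma \ref{additive}(ii). Finally, the primes in Lemma \ref{arith}(ii) satisfy $\tau(m)\le32$. Since $q+1>\sqrt m$, they give $G_2(m)\ge\sqrt m-O(\log m)$. \qed

\subsection{Proof of Lemma \ref{key}}

Let $(n_1,n_2,n_3,n_4)$ be bad. Write $n_1/n_3=n_2/n_4=x/w$ in lowest terms. Then $n_1/x$ and $n_2/x$ are integers; let $g$ be their greatest common divisor. This gives
\begin{equation}\label{param}
(n_1,n_2,n_3,n_4)=(gxy,\ gxz,\ gwy,\ gwz),
\end{equation}
where
\[
\gcd(x,w)=\gcd(y,z)=1,\qquad x\ne w,\qquad y\ne z.
\]
Interchanging $n_2$ and $n_3$ interchanges the pairs $(x,w)$ and $(y,z)$. At the cost of a factor $2$, we may therefore assume that $\max(x,w)\le\max(y,z)$. Let $X\le Y$ be the powers of $2$ with
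\[
X/2<\max(x,w)\le X,\qquad Y/2<\max(y,z)\le Y.
\]
Since all $n_i\le2m$, we have
\[
XY\le8m\qquad\text{and}\qquad g\le G:=\frac{8m}{XY}.
\]
Fix $X$ and $Y$. Let $W(X,Y)$ be the number of tuples $(g,x,w,y,z,u,b)$ as above for which the four integers \eqref{param} belong to $A$.

Given such a tuple, define elements of $\Z_m$ by
\[
d_i=u^{-1}(n_i-b)\in D,\qquad v=u^{-1}g(y-z).
\]
Then
\begin{align}
(d_1-d_2,\ d_3-d_4)&=(xv,\ wv),\label{rows}\\
(d_1-d_3,\ d_2-d_4)&=u^{-1}g(x-w)\cdot(y,z).\label{cols}
\end{align}
Both $xv$ and $wv$ are nonzero. In case (a) this holds because distinct integers in $[1,m]$ are incongruent modulo $m$. In case (b), note that $\max(x,w)\ge2$ and $\max(y,z)\ge2$. Hence $g\le m/2$, $0<|y-z|<m$ and $x,w\le\sqrt{2m}<m$, so none of these numbers is divisible by the prime $m$.

We shall use the inequality
\begin{equation}\label{gcdsum}
\sum_{1\le j\le J}\gcd(j,m)\le\sum_{f\mid m}f\cdot\frac Jf=J\tau(m).
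\end{equation}
Put
\[
\Lambda=\max_{x,w}\sum_{\substack{v\in\Z_m\\ xv\ne0,\ wv\ne0}}\gcd(v,m)\,\delta_D(xv)\,\delta_D(wv).
\]
In case (a), \eqref{gcdsum} gives $\Lambda\le m\tau(m)$. In case (b), the elements $x,w,v$ in any term are units, so the Cauchy--Schwarz inequality gives $\Lambda\le E(D)$.

Now fix $g,x,w$, and choose the remaining data in the following order.
\begin{enumerate}
\item Choose $v$ with $xv\ne0$ and $wv\ne0$.
\item Choose $d_1,\dots,d_4$. By \eqref{rows}, there are $\delta_D(xv)\delta_D(wv)$ possibilities.
\item Choose $(y,z)$. The left side of \eqref{cols} is now known. It must be a multiple of $(y,z)$, and its order must be $m/\gcd(g(x-w),m)$, because $\gcd(y,z)=1$. By Lemma \ref{lattice}, the number of possibilities is at most
\[
1+\frac{4Y^2}m\gcd(g(x-w),m).
\]
\item Choose $u$. The equation $uv=g(y-z)$ has at most $\gcd(v,m)$ solutions in $\Z_m$. Then $b=n_1-ud_1$ is determined.
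\end{enumerate}
We have $\gcd(g(x-w),m)\le\gcd(g,m)\gcd(x-w,m)$. Applying \eqref{gcdsum} to $g$ and to $|x-w|$, we obtain
\begin{align*}
W(X,Y)&\le\Lambda\sum_{g\le G}\ \sum_{\substack{x,w\le X\\ x\ne w}}\Big(1+\frac{4Y^2}m\gcd(g(x-w),m)\Big)\\
&\le\Lambda\Big(GX^2+\frac{8GX^2Y^2\tau(m)^2}m\Big)
=\Lambda\Big(\frac{8mX}Y+64XY\tau(m)^2\Big).
\end{align*}
For fixed $X$, the variable $Y$ runs over the powers of $2$ in $[X,8m/X]$. Both terms form geometric series, and their sum is $O(\Lambda m\tau(m)^2)$. There are $O(\log m)$ values of $X$, and there are $m\varphi(m)$ pairs $(u,b)$. Therefore
\[
\E(T(A))\ll\frac{\Lambda\,\tau(m)^2\log m}{\varphi(m)}.
\]
Part (b) follows at once. Part (a) follows because $m/\varphi(m)\le\tau(m)$. \qed

\subsection{Proof of Lemma \ref{lattice}}

Suppose that $\beta=\lambda(y,z)=\lambda'(y',z')$ for two different pairs of the given kind. Since $\gcd(y,z)=1$, the order of $\lambda$ in $\Z_m$ is $k$. In $\Z_m$ we have
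\[
\lambda(yz'-zy')=\lambda'y'z'-\lambda'z'y'=0,
\]
so $k$ divides $yz'-zy'$. This integer is nonzero, since different coprime pairs of positive integers have different ratios. Hence
\[
\left|\frac y{y+z}-\frac{y'}{y'+z'}\right|=\frac{|yz'-zy'|}{(y+z)(y'+z')}\ge\frac k{4Y^2}.
\]
All the numbers $y/(y+z)$ lie in $(0,1)$, and the lemma follows. \qed

\section{Proof of Theorem \ref{allh}}

\subsection{Outline of the proof}

An extremal $B_h$ set need not come from a cyclic group, so here we use only a random translation. Fix $0<\varepsilon<1$ and $0<\eta<1/4$, and put
\[
Y=N^{1/h},\qquad L=\lfloor\varepsilon N\rfloor.
\]
Let $S\subseteq\{1,\dots,N\}$ be an additive $B_h$ set with $|S|=F_h(N)$. Choose $t$ uniformly from $\{1,\dots,L\}$. For $s\in S$ consider the following events.
\begin{itemize}
\item[$\mathcal E_1(s)$:] $\gcd(s+t,s'+t)>Y^{1+\eta}$ for some $s'\in S\setminus\{s\}$.
\item[$\mathcal E_2(s)$:] $s+t\le N^{1-\eta}$, or $s+t$ has a divisor in $(Y^{1-\eta},Y^{1+\eta}]$.
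\item[$\mathcal E_3(s)$:] $s+t$ has no prime factor above $Y^{1+\eta}$.
\end{itemize}

\begin{lemma}\label{events}
As $N\to\infty$, uniformly for $s\in S$,
\[
\PP(\mathcal E_1(s))=o(1),\qquad
\PP(\mathcal E_2(s))\ll\frac{\eta^{1/12}}\varepsilon+o(1),\qquad
\PP(\mathcal E_3(s))=\rho\Big(\frac h{1+\eta}\Big)+o(1).
\]
\end{lemma}

Let $S'=S\cap[1,N-L]$. The set $S\setminus S'$ is an additive $B_h$ set in an interval of $L$ integers. By Lemma \ref{additive}(iii),
\[
|S'|\ge F_h(N)-F_h(L)\ge(1-O(\varepsilon^{1/h}))F_h(N).
\]
Every subset of $S'+t$ is an additive $B_h$ set in $\{1,\dots,N\}$.

Let $A$ consist of the numbers $s+t$ with $s\in S'$ for which neither $\mathcal E_1(s)$ nor $\mathcal E_2(s)$ occurs. Suppose that $A$ is not a multiplicative $B_h$ set. After cancelling equal factors, we find an element $a\in A$ that divides a product $a_1\cdots a_j$, where $j\le h$ and all $a_i\in A\setminus\{a\}$. Then $a$ divides $\prod_i\gcd(a,a_i)$, so for some $i$
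\[
\gcd(a,a_i)\ge a^{1/h}>Y^{1-\eta}.
\]
As $a$ has no divisor in $(Y^{1-\eta},Y^{1+\eta}]$, this greatest common divisor exceeds $Y^{1+\eta}$. This contradicts the exclusion of $\mathcal E_1$. Hence $A$ is a multiplicative $B_h$ set, and
\[
G_h(N)\ge\E(|A|)\ge\big(1-O(\varepsilon^{1/h})-O(\eta^{1/12}/\varepsilon)-o(1)\big)F_h(N).
\]
Letting $N\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$ proves the first assertion.

Next keep the numbers $s+t$ with $s\in S'$ for which neither $\mathcal E_1(s)$ nor $\mathcal E_3(s)$ occurs. Each of them has a prime factor that divides none of the others, so they are multiplicatively independent. Their expected number is
\[
\Big(1-\rho\Big(\frac h{1+\eta}\Big)+o(1)\Big)|S'|.
\]
The same limits give the second assertion. \qed

\subsection{Proof of Lemma \ref{events}}

A common divisor $k$ of $s+t$ and $s'+t$ divides $s-s'$, so for each $s'\ne s$ there are $N^{o(1)}$ candidates for $k$. For large $N$ we have $L\ge Y^{1+\eta}$. Thus, if $k>Y^{1+\eta}$, then
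\[
\PP(k\mid s+t)\le\frac1k+\frac1L\le\frac2{Y^{1+\eta}}.
\]
Since $|S|\ll Y$, it follows that $\PP(\mathcal E_1(s))\le N^{o(1)}Y^{-\eta}=o(1)$.

The number $s+t$ is uniform on an interval of $L$ integers inside $[1,2N]$. Apply Lemma \ref{arith}(iii) with $x=2N$, $y=Y^{1-\eta}$ and $\kappa=2\eta/(1-\eta)$. It gives
\[
\PP(\mathcal E_2(s))\ll\frac{N^{1-\eta}+\eta^{1/12}N}L,
\]
which is the second estimate. The third follows from Lemma \ref{arith}(iv) with $u=h/(1+\eta)$, applied at $x=s+L$ and at $x=s$. \qed

\section{Proof of Theorem \ref{bounded}}

\subsection{Outline of the proof}

We take two random affine images of a modular basis, with the same dilation. By Lemma \ref{key}, few elements have to be deleted from them. We show that few sums are lost from both images.

\begin{lemma}\label{almost}
For large $N$ there is a multiplicative Sidon set $A^*\subseteq\{1,\dots,2N\}$ such that $r_{A^*}(n)\le2304$ for all $n$, and $r_{A^*}(n)=0$ for at most $N^{0.41}$ integers $n\in(N,2N]$.
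\end{lemma}

The missing sums are then supplied one at a time.

\begin{lemma}\label{repair}
For large $N$, every set $A^*$ as in Lemma \ref{almost} is contained in a multiplicative Sidon set $A\subseteq\{1,\dots,2N\}$ such that $r_A(n)\ge1$ for $N<n\le2N$ and $r_A(n)\le r_{A^*}(n)+48$ for all $n$.
\end{lemma}

These two lemmas prove Theorem \ref{bounded} with $C=2352$.

\subsection{Proof of Lemma \ref{almost}}

Take a prime $p\in[2N/3,N]$, and take $D\subseteq\Z_p$ from Lemma \ref{additive}(iv). Then $|D|\ll\sqrt p$ and $E(D)\ll p$. Choose a unit $u$ and two residues $b_0,b_1$ independently and uniformly, and put
\[
A_i=\{1\le n\le2p:\ n\bmod p\in uD+b_i\}\qquad(i=0,1).
\]
Every $n\in(p,3p]$ is congruent modulo $p$ to a sum $a+a'$ with $a,a'\in A_i\cap[1,p]$. The difference $n-a-a'$ is $0$, $p$ or $2p$, so $n\in A_i+A_i$. In particular, both sumsets contain every integer of $(N,2N]$.

The residue $c=u^{-1}(b_1-b_0)$ is independent of $(u,b_0)$. Modulo $p$, the set $A_0\cup A_1$ is $uD_c+b_0$, where $D_c=D\cup(D+c)$. For every $c$ we have $\sigma_{D_c}\le4\cdot288$, and so $E(D_c)\ll p$. Each residue has two representatives in $[1,2p]$, so
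\[
r_{A_0\cup A_1}(n)\le8\cdot288=2304\qquad\text{for all }n.
\]
Conditioning on $c$ and applying Lemma \ref{key}(b), we get $\E(T(A_0\cup A_1))\ll\log p$. Thus, with probability $1-o(1)$,
\begin{equation}\label{fewbad}
T(A_0\cup A_1)\le\log^2p.
\end{equation}

Let $Z_0$ be the set of elements of $A_0$ that occur in a bad quadruple of $A_0$. It depends only on $u$ and $b_0$. Let $Z_1$ be the set of elements of $A_1$ that occur in a bad quadruple of $A_0\cup A_1$. Define
\[
A^*=(A_0\setminus Z_0)\cup(A_1\setminus Z_1).
\]
A bad quadruple of $A^*$ cannot contain an element of $A_1\setminus Z_1$, and it cannot lie within $A_0\setminus Z_0$. Hence $A^*$ is a multiplicative Sidon set. If \eqref{fewbad} holds, then $|Z_0|,|Z_1|\le4\log^2p$.

Suppose that $n\in(N,2N]$ and $r_{A^*}(n)=0$. Then $n=z_0+a_0=z_1+a_1$ with $z_i\in Z_i$ and $a_i\in A_i$. Writing $a_i\equiv ud_i+b_i$ with $d_i\in D$, we find that
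\begin{equation}\label{both}
d_0-d_1=u^{-1}(z_1+b_1-z_0-b_0)\qquad\text{in }\Z_p.
\end{equation}
Let $V=\{v\in\Z_p:\delta_D(v)>p^{2/5}\}$. Since $E(D)\ll p$, we have $|V|\ll p^{1/5}$. Every $z_1\in Z_1$ lies in $uD+b_1$ modulo $p$. So if the right side of \eqref{both} belongs to $V$ for some $z_0\in Z_0$ and $z_1\in Z_1$, then
\begin{equation}\label{popular}
2b_1\in Z_0+b_0+u(V-D)\qquad\text{in }\Z_p.
\end{equation}
The set on the right does not depend on $b_1$. If $|Z_0|\le4\log^2p$, it has $O(p^{7/10}\log^2p)$ elements. Consequently we can fix $u,b_0,b_1$ so that \eqref{fewbad} holds and \eqref{popular} fails.

For this choice, each pair $(z_0,z_1)$ allows at most $p^{2/5}$ values of $d_0$ in \eqref{both}, and hence at most $2p^{2/5}$ values of $n$. The number of missing sums is therefore at most $32p^{2/5}\log^4p\le N^{0.41}$. \qed

\subsection{Proof of Lemma \ref{repair}}

Let $n_1,\dots,n_k$ be the missing sums, where $k\le N^{0.41}$. At step $j$ we add two elements $a$ and $n_j-a$. Since $r_{A^*}$ is bounded, the current set $B$ always has $O(\sqrt N)$ elements.

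Call a prime \emph{large} if it exceeds $N^{11/20}$. Call an integer $a\in[1,n_j)$ \emph{admissible} if each of $a$ and $n_j-a$ has a large prime factor that divides neither $n_j$ nor any element of $B$. By Lemma \ref{arith}(iv), the proportion of integers in $[1,n_j)$ with a large prime factor is $\log(20/11)+o(1)>0.59$. So for at least $0.18N$ values of $a$, both $a$ and $n_j-a$ have one. Only $O(\sqrt N)$ large primes divide $n_j$ or an element of $B$, and each excludes $O(N^{9/20})$ values of $a$. Hence at least $N/10$ values are admissible. Choose one of them uniformly.

The two large primes attached to $a$ and $n_j-a$ do not divide $n_j$, so each divides exactly one element of the enlarged set. An element with such a prime factor cannot occur in a bad quadruple. Thus the multiplicative Sidon property is preserved.

Fix an integer $y\le4N$. One step increases the number of representations of $y$ by at most $4$. If $y\ne n_j$, an increase at step $j$ requires $a$ or $n_j-a$ to lie in $(y-B)\cup\{y/2\}$. Whatever the earlier choices were, this has probability $O(N^{-1/2})$. So the probability of an increase at $12$ or more steps with $n_j\ne y$ is
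\[
\ll(kN^{-1/2})^{12}\le N^{-1.08}.
\]
With probability $1-o(1)$ this happens for no $y\le4N$. Counting also the possible step with $n_j=y$, each $y$ then gains at most $48$ representations. \qed

\section{Proof of Theorem \ref{dense}}

\subsection{Outline of the proof}

Let $R$ be the set of integers of the form $c$ or $2c$, where $c\ge3$ is odd and every prime factor of $c$ is at least $c^{1/10}$. An element $b\in R$ has at most $10$ odd prime factors, and
\begin{equation}\label{rough}
b\le2\ell^{10}\qquad\text{for every odd prime }\ell\mid b.
\end{equation}
The upper bound sieve \cite[Theorem 2.2]{HR} gives $R(x)\ll x/\log x$.

Let $K$ be a large absolute constant. Form a random set $B\subseteq R$ by choosing each $b\in R$ independently with probability
\[
\alpha_b=\min\Big(1,\frac{K\log^2b}b\Big).
\]
Let $Z$ be the set of odd primes that divide some element of $B$. We shall add the elements of $B$ to the primes and remove the primes in $Z$. The first lemma shows that this is a small change.

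\begin{lemma}\label{small}
There is $C_1=C_1(K)$ such that, for all large $x$,
\[
\PP\big(B(x)+Z(x)>C_1\log^2x\big)\le x^{-2}.
\]
With probability $1$, only finitely many odd primes divide two different elements of $B$.
\end{lemma}

The second supplies candidates for the representations.

\begin{lemma}\label{candidates}
Let $W_n$ be the set of $b\in R$ with $n^{9/10}\le b<n/2$ for which $n-b$ is prime. There is an absolute constant $c_1>0$ such that
\[
\sum_{b\in W_n}\alpha_b\ge c_1K\log n\qquad\text{for }n\ge n_0(K).
\]
\end{lemma}

The third shows that one of the candidates is chosen and that its prime is not removed.

\begin{lemma}\label{cover}
Let $K=2/c_1$. With probability $1$, every large $n$ can be written as $p+b$ with $p\in\mathcal P\setminus Z$ and $b\in B\cap W_n$.
\end{lemma}

By these lemmas and the Borel--Cantelli lemma, we can fix $B$ so that $B(x)+Z(x)\ll\log^2x$ and both almost sure conclusions hold. By \eqref{rough}, each odd prime divides only finitely many elements of $B$. Deleting finitely many elements therefore leaves a set $B'$ in which no two elements share an odd prime factor. Put
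\[
A=B'\cup(\mathcal P\setminus Z).
\]
The symmetric difference of $A$ and $\mathcal P$ is contained in $B\cup Z$, so it has the required size.

No odd prime divides two elements of $A$, so the odd elements are pairwise coprime. Every element other than $2$ has an odd prime factor. In a multiplicative relation the exponents of all these elements must thus vanish, and then so must the exponent of $2$. Hence $A$ is multiplicatively independent.

For large $n$, the representation in Lemma \ref{cover} has $b\in B'$, because $b\ge n^{9/10}$. So $A$ is an asymptotic basis of order $2$. The prime $p>n/2$ is odd, so both summands are odd when $n$ is even. \qed

\subsection{Proof of Lemma \ref{small}}

Partial summation and the bound for $R(x)$ give $\E(B(x))\ll K\log^2x$. By \eqref{rough}, $Z(x)\le10B(2x^{10})$, and so
\[
B(x)+Z(x)\le11B(2x^{10}).
\]
The first assertion follows by applying Lemma \ref{chernoff} to $B(2x^{10})$.

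For an odd prime $\ell$, \eqref{rough} also gives
\[
\sum_{\substack{b\in R\\ \ell\mid b}}\alpha_b\le\sum_{j\le2\ell^9}\frac{K\log^2(j\ell)}{j\ell}\ll\frac{K\log^3\ell}\ell.
\]
By independence, $\ell$ divides two elements of $B$ with probability $O(K^2\ell^{-2}\log^6\ell)$. These probabilities have a finite sum, and the Borel--Cantelli lemma gives the second assertion. \qed

\subsection{Proof of Lemma \ref{candidates}}

Put $H=n^{9/10}$ and $z=n^{1/10}$. Let $\nu=1$ if $n$ is even and $\nu=2$ if $n$ is odd. Fix an integer $1\le j\le n/(4H)$. Consider the primes $p$ with
\[
n-(j+1)H<p\le n-jH,\qquad p\equiv n-\nu\pmod{2\nu}.
\]
For each of them, give the odd integer $c=(n-p)/\nu$ the weight $w_c=\log p$. All other weights are $0$. Since $n/2<p<n$, every such $c$ is coprime to $n$.

Let $Q$ be the product of the odd primes below $z$ that do not divide $n$. For $k\mid Q$, the condition $k\mid c$ places $p$ in one reduced residue class modulo $2\nu k$, and $\varphi(2\nu k)=\nu\varphi(k)$. If $k<z^3$ and $n$ is large, this modulus is at most $n^{1/3}$. Apply Lemma \ref{sieve} with $X=H/\nu$, and estimate its remainder by Lemma \ref{bv} with $x=n$. We obtain
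\[
\sum_{\gcd(c,Q)=1}w_c\gg\frac H{\log n}.
\]
Every $c$ of positive weight in this sum has all its prime factors at least $z\ge c^{1/10}$, so $b=\nu c$ lies in $R$. Each weight is at most $\log n$. Hence $W_n$ has $\gg H/\log^2n$ elements in $[jH,(j+1)H)$. For $n\ge n_0(K)$ it follows that
\[
\sum_{b\in W_n}\alpha_b\gg\sum_{1\le j\le n^{1/10}/4}\frac H{\log^2n}\cdot\frac{K\log^2n}{(j+1)H}\gg K\log n,
\]
with absolute implied constants. \qed

\subsection{Proof of Lemma \ref{cover}}

Fix a large $n$, and condition on $B\cap(n/2,\infty)$. This determines $Z\cap(n/2,n]$ and does not affect the choices in $W_n$. By Lemma \ref{small}, we have $|Z\cap(n/2,n]|\le C_1\log^2n$ except with probability at most $n^{-2}$.

Suppose that this bound holds, and let $W_n'=\{b\in W_n:n-b\notin Z\}$. Every $b\in W_n$ has $\alpha_b\le Kn^{-9/10}\log^2n$. So Lemma \ref{candidates} gives
\[
\sum_{b\in W_n'}\alpha_b\ge2\log n-1.
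\]
The conditional probability that $B$ misses $W_n'$ is therefore
\[
\prod_{b\in W_n'}(1-\alpha_b)\le e\,n^{-2}.
\]
Altogether, $n$ has no representation of the required form with probability at most $(1+e)n^{-2}$. The Borel--Cantelli lemma completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BR} A. Bailleul and R. Riblet, \emph{Sidon sets in primes}, arXiv:2612.29225.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) 83 (2001), 532--562.

\bibitem{BC} R. C. Bose and S. Chowla, \emph{Theorems in the additive theory of numbers}, Comment. Math. Helv. 37 (1962/63), 141--147.

\bibitem{Ch} Y.-G. Chen, \emph{The analogue of Erd\H{o}s--Tur\'an conjecture in $\Z_m$}, J. Number Theory 128 (2008), 2573--2581.

\bibitem{DMT} W. van Doorn, P. Monticone and Q. Tang, \emph{Gaps in multiplicative Sidon sets}, arXiv:2605.02064.

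\bibitem{E38} P. Erd\H{o}s, \emph{On sequences of integers no one of which divides the product of two others and on some related problems}, Mitt. Forsch.-Inst. Math. Mech. Univ. Tomsk 2 (1938), 74--82.

\bibitem{E54} P. Erd\H{o}s, \emph{Some results on additive number theory}, Proc. Amer. Math. Soc. 5 (1954), 847--853.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. 16 (1941), 212--215.

\bibitem{Fo} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) 168 (2008), 367--433.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Iw} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. 36 (1980), 171--202.

\bibitem{KS} S. Z. Kiss and C. S\'andor, \emph{Multiplicative Sidon basis}, arXiv preprint, November 2026.

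\bibitem{Li} B. Lindstr\"om, \emph{An inequality for $B_2$-sequences}, J. Combinatorial Theory 6 (1969), 211--212.

\bibitem{PZ} J. Pach and D. Zakharov, \emph{Ruzsa's problem on bi-Sidon sets}, Combinatorica 45 (2025); arXiv:2409.03128.

\bibitem{PPS} A. Perelli, J. Pintz and S. Salerno, \emph{Bombieri's theorem in short intervals}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 11 (1984), 529--539.

\bibitem{Ru90} I. Z. Ruzsa, \emph{A just basis}, Monatsh. Math. 109 (1990), 145--151.

\bibitem{Ru06} I. Z. Ruzsa, \emph{Additive and multiplicative Sidon sets}, Acta Math. Hungar. 112 (2006), 345--354.

\bibitem{Si} J. Singer, \emph{A theorem in finite projective geometry and some applications to number theory}, Trans. Amer. Math. Soc. 43 (1938), 377--385.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., American Mathematical Society, Providence, RI, 2015.

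\end{thebibliography}

\end{document}
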